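\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage[hmargin=3cm,vmargin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ua}{{\Uparrow}}
\newcommand{\II}[1]{\llbracket #1\rrbracket}

\title{A coin-tossing proof of the invariance of polymer partition functions under the geometric RSK correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the geometric RSK correspondence preserves partition functions of non-intersecting lattice paths. Up to a common factor, the partition functions before and after one pass of Pitman transforms are the probability of the same event for a family of independent coins. The argument treats any number of paths at once, and needs no matrices, determinants or summation identities.
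\end{abstract}

\section{Introduction}

The {\it geometric Robinson--Schensted--Knuth (gRSK) correspondence} \cite{Kir,NY} is a birational lifting of the classical RSK correspondence, and it underlies the exact solution of the log-gamma {\it directed polymer} \cite{COSZ}. Its output lists the partition functions of non-intersecting paths that start packed into a corner of the environment. The output can also be treated as a new environment, and it then reproduces the partition functions for all starting points on the bottom row. The semi-discrete, zero-temperature form of this invariance is the basis of the construction of the {\it Airy sheet} in \cite{DOV}. The discrete, positive-temperature form is the main theorem of Corwin \cite{Cor}, who points out that it is essentially contained in earlier work of Noumi and Yamada \cite{NY}.

\smallskip
This paper gives a simpler proof of that theorem. We first recall what it says; full definitions are in Section \ref{sec:inv}.

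Take functions $D_1,\ldots,D_n:\ZZ_{\geq1}\to(0,\infty)$, put $D_m(0)=1$, and give the vertex $(x,m)$ the weight $D_m(x)/D_m(x-1)$. Let $U=\big((u_i,n)\big)_{i=1}^k$ and $V=\big((v_i,1)\big)_{i=1}^k$, where the $u_i$ and the $v_i$ are strictly increasing. The partition function $D[U\to V]$ is the total weight of all $k$-tuples of disjoint up-right paths from $U$ to $V$. One half of the gRSK output is the environment $\cW D$, defined on the vertices with $x\geq m$ by
\begin{equation}\label{eq:greene}
\prod_{m=1}^{\ell}(\cW D)_m(N)=D\Big[\big((i,n)\big)_{i=1}^{\ell}\to\big((N-\ell+i,1)\big)_{i=1}^{\ell}\Big],\qquad 1\leq \ell\leq n\wedge N.
\end{equation}
Equivalently, $\cW=\cS_{n-1}\cdots\cS_1$, where each $\cS_r$ is a pass of geometric Pitman transforms through the levels. As in \cite{Cor}, we work with the second description. The equivalence is proved in Corollary \ref{cor:greene}. Let $\ua U=\big((u_i,n\wedge u_i)\big)_{i=1}^k$.

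\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
$D[U\to V]=(\cW D)[\ua U\to V]$.
\end{thm}

Here is the idea. We open each vertical edge of the lattice by tossing a suitably biased coin. Walkers released from $V$ go down whenever they can and otherwise go left. Walkers released from $U$ go up whenever they can and otherwise go right. The landing points of the first family interlace with $U$ exactly when those of the second family interlace with $V$. {\bf Up to the same factor, the probability of this event is the partition function in $D$ when we follow the first family, and the partition function in $\cS_1D$ when we follow the second.} Induction on $n$ finishes the proof. Non-intersection comes for free, because walkers that meet stay together. The lift $\ua$ appears because the edges in the first column are always open.

\smallskip
Several proofs of Theorem \ref{thm:intro} are known. Corwin's own follows \cite{DOV}: it starts from a summation identity for one path on two levels, extends it to many paths, and then glues levels together (see also \cite{DNV} at zero temperature). A proof of Matveev \cite[Section 2.2.4]{Cor} uses the Desnanot--Jacobi identity. The simplest earlier proof that we know is that of \cite{NY}, presented in \cite[Section 2.2.5]{Cor}; see \cite{Dau} for a related proof and \cite{Per} for a periodic version. It treats one path by a matrix factorization, and many paths by the Lindstr\"om--Gessel--Viennot (LGV) lemma. Our proof uses neither of these and quotes no outside result. Section \ref{sec:compare} compares the two in detail.

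The coins and the duality between the two kinds of walker are not new. The downward walkers form the polymer spanning tree of Georgiou, Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite[Section 2.2]{GRSY}. The upward walkers are polymers in the dual weights of \cite{Sep,GRSY}; see also \cite{RSS}. The closest earlier work is by Johnson and Liu \cite[Section 3]{JLtrap}, who use this duality of plane trees to prove their {\it chain shifting lemma} for birational rowmotion. In different language, their argument covers the case $k=1$, $u_1\geq2$ of our identity \eqref{eq:pass}. (A multipath form of their lemma is derived from the octahedron recurrence in \cite[Lemma 4.1]{JLoct}.) Writing a duality as an equivalence of inequalities, or of interlacing conditions, is familiar from the study of monotone processes and coalescing flows \cite{Sie,War,AOW}. Our contribution is to apply these ideas to the pass $\cS_1$, and to observe that a single interlacing event accounts for every $k$ and for the lift $\ua$.

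\smallskip
\noindent{\it Outline.} Section \ref{sec:inv} contains the definitions and the whole proof. Section \ref{sec:rsk} deduces \eqref{eq:greene}, and Section \ref{sec:zero} deduces the last passage version. Section \ref{sec:remarks} relates the argument to the earlier proofs.

\smallskip
\noindent{\it Notation.} We write $\II{a,b}=\{a,a+1,\ldots,b\}$, $\ZZ_{\geq a}=\{a,a+1,\ldots\}$ and $a\wedge b=\min(a,b)$. Empty sums are $0$ and empty products are $1$. Section and theorem numbers in \cite{Cor} refer to the arXiv version.

\section{Discrete polymers}

\subsection{Partition function invariance}\label{sec:inv}

The following three definitions are those of \cite{Cor}.

\begin{defn}[Paths and multipaths]
The vertex $(x,m)\in\ZZ_{\geq1}\times\II{1,n}$ lies in {\it column} $x$ and on {\it level} $m$. Level $1$ is drawn at the top. A {\it path} is a finite sequence of vertices in which each step goes {\it right}, from $(x,m)$ to $(x+1,m)$, or {\it up}, from $(x,m)$ to $(x,m-1)$. Given $k$-tuples of vertices $U$ and $V$, a {\it multipath} from $U$ to $V$ is a tuple $\pi=(\pi_1,\ldots,\pi_k)$ of vertex-disjoint paths in which $\pi_i$ joins the $i$th point of $U$ to the $i$th point of $V$. The set of these multipaths is denoted by $U\to V$.
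\end{defn}

\begin{defn}[Partition functions]
An {\it environment} is a tuple $D=(D_1,\ldots,D_n)$ of functions $D_m:\ZZ_{\geq r_m}\to(0,\infty)$, where $1\leq r_1\leq\cdots\leq r_n$. We always set $D_m(r_m-1)=1$. The {\it domain} of $D$ consists of the vertices $(x,m)$ with $x\geq r_m$. A path that starts in the domain stays in it. For $U$ and $V$ in the domain, put
\[
D[U\to V]=\sum_{\pi\in U\to V}\ \prod_{a\in\pi}d_a,\qquad\text{where}\quad d_{x,m}=\frac{D_m(x)}{D_m(x-1)}
\]
and the product runs over all vertices $a=(x,m)$ of all the paths in $\pi$.
\end{defn}

\begin{defn}[Geometric Pitman transform]
For $f,g:\ZZ_{\geq r}\to(0,\infty)$, with $f(r-1)=1$, put $S(x)=\sum_{j=r}^{x}g(j)/f(j-1)$ and
\[
(g\odot f)(x)=f(x)S(x)\quad(x\geq r),\qquad\qquad (f\otimes g)(x)=g(x)/S(x)\quad (x\geq r+1).
\]
If $r_m=r_{m+1}=r$, the operator $\cT_{r,m}$ replaces the entries $(D_m,D_{m+1})$ of an environment by $(D_{m+1}\odot D_m,\,D_m\otimes D_{m+1})$ and leaves the other entries alone. Composing from right to left, define
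\[
\cS_r=\cT_{r,r}\cT_{r,r+1}\cdots\cT_{r,n-1},\qquad\qquad \cW=\cS_{n-1}\cdots\cS_2\cS_1 .
\]
The operator $\cW$ takes an environment with all $r_m=1$ to one with $r_m=m$.
\end{defn}

\begin{thm}[{\cite[Theorem 2.4]{Cor}}]\label{thm:main}
Let $n\geq1$ and $D_1,\ldots,D_n:\ZZ_{\geq1}\to(0,\infty)$. Let $u_1<\cdots<u_k$ and $v_1<\cdots<v_k$ be positive integers, and set $U=\big((u_i,n)\big)_{i=1}^k$, $V=\big((v_i,1)\big)_{i=1}^k$ and $\ua U=\big((u_i,n\wedge u_i)\big)_{i=1}^k$. Then
\[
D[U\to V]=(\cW D)[\ua U\to V].
\]
\end{thm}

\begin{rem}
Listing the points in increasing order loses no generality. The paths of a multipath from level $n$ to level $1$ meet each level in disjoint intervals. The intervals of one path on consecutive levels share a column, so the paths appear in the same left-to-right order on every level, and we may label them in that order.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
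There is nothing to prove if $n=1$ or $k=0$, so let $n\geq2$ and $k\geq1$. Let $D'=\cS_1D$, with vertex weights $d'$. Let $U'$ be $U$ with the point $(1,n)$, if present, replaced by $(1,1)$. Steps 1 and 2 show that
\begin{equation}\label{eq:pass}
D[U\to V]=D'[U'\to V],
\end{equation}
and Step 3 iterates this.

\medskip
\noindent{\bf Step 1 (the coins).}
Put $Z_n=D_n$ and $Z_m=Z_{m+1}\odot D_m$ for $m<n$, with $Z_m(0)=1$. During the pass $\cS_1$, the operator $\cT_{1,m}$ acts on the pair $(D_m,Z_{m+1})$, and it preserves the product of the pair. Hence
\begin{equation}\label{eq:Dprime}
D'_1=Z_1,\qquad D'_{m+1}=\frac{D_mZ_{m+1}}{Z_m},\qquad
d'_{x,m+1}=d_{x,m}\,\frac{Z_{m+1}(x)\,Z_m(x-1)}{Z_{m+1}(x-1)\,Z_m(x)}.
\end{equation}
The vertices $(1,m+1)$ lie outside the domain of $D'$. We give them weight $d'_{1,m+1}=1$. Since $Z_m(1)=d_{1,m}Z_{m+1}(1)$, the last formula in \eqref{eq:Dprime} then holds for $x=1$ as well.

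For $m<n$, define $q_{1,m}=0$ and
\begin{equation}\label{eq:pq}
\begin{aligned}
p_{x,m}&:=d_{x,m}\frac{Z_{m+1}(x)}{Z_m(x)}=d'_{x,m+1}\frac{Z_{m+1}(x-1)}{Z_m(x-1)}&&\quad(x\geq1),\\
q_{x,m}&:=d_{x,m}\frac{Z_m(x-1)}{Z_m(x)}=d'_{x,m+1}\frac{Z_{m+1}(x-1)}{Z_{m+1}(x)}&&\quad(x\geq2),
\end{aligned}
\end{equation}
where the second expressions come from \eqref{eq:Dprime}. We have $p_{1,m}=1$. For $x\geq2$, splitting off the last term of the sum in $Z_{m+1}\odot D_m$ gives $Z_m(x)=d_{x,m}\big(Z_{m+1}(x)+Z_m(x-1)\big)$. So $p_{x,m}+q_{x,m}=1$ in all cases.

Call the vertical edge between $(x,m)$ and $(x,m+1)$ a {\it rung}. Independently, declare each rung {\it open} with probability $p_{x,m}$ and {\it closed} with probability $q_{x,m}$. All rungs in column $1$ are open. The rungs steer two kinds of walk (Figure \ref{fig:walks}).
\begin{itemize}
\item A {\it backward walk} steps down if there is an open rung below it, and otherwise steps left. It ends at $(1,n)$.
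\item A {\it forward walk} steps up if there is an open rung above it, and otherwise steps right.
\end{itemize}
For $a=(x,m)$ write $Z(a)=Z_m(x)$ and $Z^-(a)=Z_m(x-1)$. A forward walk never steps right from $(1,m)$ with $m\geq2$. For all other steps, \eqref{eq:pq} says that
\begin{equation}\label{eq:steps}
\begin{aligned}
\PP(\text{the backward step from $a$ goes to $b$})&=d_a\,Z(b)/Z(a),\\
\PP(\text{the forward step from $a$ goes to $b$})&=d'_a\,Z^-(a)/Z^-(b).
\end{aligned}
\end{equation}
Here $b$ is the lower or left neighbor of $a$ in the first line, and the upper or right neighbor in the second. The forced steps, backward along level $n$ and forward along level $1$, are included: for them the formulas give $1$, because $D_n=Z_n$ and $D'_1=Z_1$.

\begin{figure}[t]
\centering
\newcommand{\ladder}{
\foreach \y in {0,1,2} {\draw[gray] (1,\y)--(9,\y);
  \foreach \x in {1,...,9} {\fill[gray] (\x,\y) circle (1.5pt);}}
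\foreach \x in {1,2,4,5,7,9} {\draw[very thick] (\x,1)--(\x,2);}
\foreach \x in {1,4,5,6,8} {\draw[very thick] (\x,0)--(\x,1);}
\foreach \x/\lab in {1/1,3/2,6/3} {\draw[fill=white] (\x,0) circle (4pt);
  \node at (\x,-0.6) {$u_{\lab}$};}
\foreach \x/\lab in {2/1,6/2,9/3} {\draw[fill=white] (\x,2) circle (4pt);
  \node at (\x,2.55) {$v_{\lab}$};}
}
\begin{tikzpicture}[scale=0.68]
\begin{scope}
\draw[blue!30,line width=6pt] (2,2)--(2,1)--(1,1)--(1,0);
\draw[blue!30,line width=6pt] (6,2)--(5,2)--(5,0)--(3,0);
\draw[blue!30,line width=6pt] (9,2)--(9,1)--(8,1)--(8,0)--(6,0);
\ladder
\end{scope}
\begin{scope}[xshift=10.5cm]
\draw[red!30,line width=6pt] (1,0)--(1,2)--(2,2);
\draw[red!30,line width=6pt] (3,0)--(4,0)--(4,2)--(6,2);
\draw[red!30,line width=6pt] (6,0)--(6,1)--(7,1)--(7,2)--(9,2);
\ladder
\end{scope}
\end{tikzpicture}
\caption{One configuration of open rungs (black) in the event $A$, drawn twice, with $n=k=3$. Left: the backward walks from $V$. Right: the forward walks from $U$. The forward walk from $(1,n)$ is carried straight up to $(1,1)$.}
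\label{fig:walks}
\end{figure}

\medskip
\noindent{\bf Step 2 (one event, computed twice).}
Let $\phi(v)$ be the column in which the backward walk from $(v,1)$ first reaches level $n$. Let $\psi(u)$ be the column in which the forward walk from $(u,n)$ first reaches level $1$, or $\infty$ if it never does. We claim that
\begin{equation}\label{eq:dual}
u\leq\phi(v)\quad\Longleftrightarrow\quad\psi(u)\leq v.
\end{equation}
Among the columns with an open rung between levels $m$ and $m+1$, let $\phi_m(v)$ be the last that is at most $v$, and let $\psi_m(u)$ be the first that is at least $u$ (or $\infty$ if there is none, as when $u=\infty$). Then $u\leq\phi_m(v)$ and $\psi_m(u)\leq v$ both say that $\II{u,v}$ contains such a column. Since $\phi=\phi_{n-1}\circ\cdots\circ\phi_1$ and $\psi=\psi_1\circ\cdots\circ\psi_{n-1}$, applying this $n-1$ times gives \eqref{eq:dual}.

By \eqref{eq:dual} for the pairs $(u_i,v_i)$ and $(u_{i+1},v_i)$, the next two lines describe the same event:
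\begin{align}
A&=\big\{u_1\leq\phi(v_1)<u_2\leq\phi(v_2)<\cdots<u_k\leq\phi(v_k)\big\}\label{eq:Aback}\\
&=\big\{\psi(u_1)\leq v_1<\psi(u_2)\leq v_2<\cdots<\psi(u_k)\leq v_k\big\}.\label{eq:Afor}
\end{align}

Line \eqref{eq:Aback} says that the intervals $\II{u_i,\phi(v_i)}$ are non-empty and disjoint. If so, the backward walk from $(v_i,1)$ passes through $(u_i,n)$, and we stop it there. The stopped walks are disjoint on level $n$, where they occupy these intervals. They are also disjoint on the other levels, since two walks that met there would stay together and have the same value of $\phi$. So they retrace a multipath $\pi\in U\to V$, which is determined by the rungs. Conversely, if the backward walks from $V$ begin by retracing some $\pi\in U\to V$, then $\pi_i$ occupies $\II{u_i,\phi(v_i)}$ on level $n$, and $A$ occurs.

Thus $\PP(A)$ is the sum over $\pi\in U\to V$ of the probability that $\pi$ is retraced. Backward steps from distinct vertices are decided by distinct rungs, so this probability is the product of \eqref{eq:steps} over all steps. The ratios cancel along $\pi_i$, leaving $Z_n(u_i)/Z_1(v_i)$. The only vertex of $\pi_i$ whose weight is not collected is $(u_i,n)$, and $Z_n(u_i)=d_{u_i,n}Z_n(u_i-1)$ supplies it. Therefore
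\begin{equation}\label{eq:first}
\PP(A)=c\cdot D[U\to V],\qquad\text{where}\quad c=\prod_{i=1}^k\frac{Z_n(u_i-1)}{Z_1(v_i)}.
\end{equation}

Line \eqref{eq:Afor} says that the intervals $\II{\psi(u_i),v_i}$ are non-empty and disjoint. By the same argument, with level $1$ in place of level $n$, $\PP(A)$ is the sum over $\pi\in U\to V$ of the probability that the forward walks from $U$ begin by following $\pi$. If $u_1=1$, this probability is zero unless $\pi_1$ starts by going straight up to $(1,1)$. Deleting the vertices $(1,n),\ldots,(1,2)$, which have $d'$-weight $1$, identifies such multipaths with the elements of $U'\to V$. If $u_1\geq2$, then $U'=U$ and nothing is deleted. In either case, multiply \eqref{eq:steps} over the steps of a contributing multipath. The ratios cancel along $\pi_i$, leaving $Z_n(u_i-1)/Z_1(v_i-1)$, and $1/Z_1(v_i-1)=d'_{v_i,1}/Z_1(v_i)$ supplies the weight of the last vertex. Therefore
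\begin{equation}\label{eq:second}
\PP(A)=c\cdot D'[U'\to V].
\end{equation}
Comparing \eqref{eq:first} and \eqref{eq:second} proves \eqref{eq:pass}.

\medskip
\noindent{\bf Step 3 (induction on $n$).}
We have $\cW D=\cS_{n-1}\cdots\cS_2D'$. These remaining passes do not change the top function $D'_1=Z_1$. After the relabeling $(x,m)\mapsto(x-1,m-1)$, they act on $(D'_2,\ldots,D'_n)$ as the operator $\cW$ for $n-1$ levels. Let $\hat U$ be $U$ without the point $(1,n)$. Since $1+\big((n-1)\wedge(u-1)\big)=n\wedge u$, the theorem for $n-1$ levels gives
\[
D'[\hat U\to X]=(\cW D)[\ua\hat U\to X]
\]
for each increasing tuple $X$ of points of $\ZZ_{\geq2}\times\{2\}$ with the same length as $\hat U$.

Now sort multipaths by the columns $x_i$ in which their paths first visit level $1$. For both $U'\to V$ and $\ua U\to V$, these columns satisfy $x_1\leq v_1<x_2\leq\cdots<x_k\leq v_k$, with $x_1=1$ if and only if $u_1=1$. They determine the part of the multipath on level $1$. The rest is an arbitrary multipath from $\hat U$, respectively $\ua\hat U$, to $X=\big((x_i,2)\big)_{i:\,u_i\geq2}$. Summing over all such $(x_1,\ldots,x_k)$,
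\begin{align*}
D'[U'\to V]&=\sum D'[\hat U\to X]\prod_{i=1}^k\frac{Z_1(v_i)}{Z_1(x_i-1)}\\
&=\sum(\cW D)[\ua\hat U\to X]\prod_{i=1}^k\frac{Z_1(v_i)}{Z_1(x_i-1)}=(\cW D)[\ua U\to V].
\end{align*}
Together with \eqref{eq:pass}, this proves the theorem.
\end{proof}

\subsection{Relation to the geometric RSK correspondence}\label{sec:rsk}

In \cite{Cor}, formula \eqref{eq:greene} is obtained by matching $\cW$ with geometric row insertion and quoting \cite{NY,COSZ}. It also follows from Theorem \ref{thm:main}, by the standard observation (see \cite[Section 1.2]{NY}) that packed endpoints leave room for only one multipath in the domain of $\cW D$.

\begin{cor}\label{cor:greene}
The environment $\cW D=\cS_{n-1}\cdots\cS_1D$ satisfies \eqref{eq:greene} and is determined by it. Hence Theorem \ref{thm:intro} holds with either description of $\cW$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the right side of \eqref{eq:greene} is the partition function in $\cW D$ of multipaths in which $\pi_i$ runs from $(i,i)$ to $(N-\ell+i,1)$. The path $\pi_1$ lies on level $1$. Inductively, $\pi_{i-1}$ forces $\pi_i$ to stay on level $i$ until column $N-\ell+i$, where it must go straight up. So there is exactly one multipath. It covers the columns $\II{m,N}$ on each level $m\leq\ell$, and its weight is $\prod_{m=1}^\ell(\cW D)_m(N)$. This proves \eqref{eq:greene}. Dividing \eqref{eq:greene} by the same formula for $\ell-1$ recovers $(\cW D)_\ell(N)$ for every $N\geq\ell$.
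\end{proof}

\subsection{Zero-temperature limit}\label{sec:zero}

For $f_1,\ldots,f_n:\ZZ_{\geq1}\to\mathbb{R}$, define the last passage value $f[U\to V]^0$ and the operator $\cW^0$ by repeating the definitions of Section \ref{sec:inv} with $(\max,+,-,0)$ in place of $(+,\times,/,1)$.

\begin{cor}
If $U$ and $V$ are as in Theorem \ref{thm:main} and $U\to V$ is non-empty, then
\[
f[U\to V]^0=(\cW^0f)[\ua U\to V]^0.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $D_m=e^{\beta f_m}$. Each side is built from the numbers $e^{\beta f_m(x)}$ by finitely many additions, multiplications and divisions. Taking $\lim_{\beta\to\infty}\beta^{-1}\log$ turns these operations into $\max$, $+$ and $-$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

\subsection{One path on two levels}

Take $n=2$, $k=1$ and $2\leq u\leq v$. Write $G(x)=D_2(x)/D_1(x-1)$ and $S(x)=G(1)+\cdots+G(x)$. The rung in column $x$ is open with probability $G(x)/S(x)$, and $A$ is the event that some rung in $\II{u,v}$ is open. Decomposing $A$ by the last such rung, and then by the first, gives
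\begin{equation}\label{eq:sum}
\sum_{x=u}^v\frac{G(x)}{S(v)}=\PP(A)=\sum_{x=u}^v\frac{S(u-1)}{S(x-1)}\cdot\frac{G(x)}{S(x)}.
\end{equation}
This is the summation identity with which the proof in \cite{Cor} begins. Here it is a consequence of the argument and not an input.

\subsection{Comparison with the matrix proof}\label{sec:compare}

The proof of \cite{NY} encodes each level by a triangular matrix $H_r$, padded with an identity block to record its domain. It then has two substantive parts. The first is the relation
\[
H_r(g)H_r(f)=H_{r+1}(f\otimes g)H_r(g\odot f),
\]
which is checked either through \eqref{eq:sum} or by inverting the matrices, and which gives the case $k=1$ after $\binom n2$ applications. The second is the LGV lemma, applied on the domains of both $D$ and $\cW D$. It expands a determinant, cancels intersecting families by a sign-reversing involution, and uses planarity to exclude the remaining permutations. The matrix proof is very short if these two parts are quoted, so the comparison we intend is between complete arguments.

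In Section \ref{sec:inv}, the matrix relation is replaced by $p+q=1$, which only restates the definition of the Pitman transform. The LGV lemma is replaced by the fact that two walks which meet stay together. There is no separate treatment of two levels or of one path, and no signed term ever appears.

\end{document}
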